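\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{{\underline{\alpha}}}
\newcommand{\ua}{{\overline{\alpha}}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp gradient estimates of Dirichlet heat kernels]{Sharp gradient estimates of Dirichlet heat kernels for L\'evy processes with and without scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For symmetric L\'evy processes with an almost decreasing L\'evy density we estimate the derivatives of the Dirichlet heat kernel of an arbitrary open set. The estimate needs no scaling, holds for all times, and contains a logarithmic factor which we show to be sharp. We also give necessary and sufficient conditions for the optimal estimate of stable type.
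\end{abstract}

\maketitle

\section{Introduction}

Chen, Kim and Song \cite{CKS} found two-sided bounds for the Dirichlet heat kernel $p_D(t,x,y)$ of the isotropic stable process in $C^{1,1}$ sets. Bogdan, Grzywny and Ryznar extended them to $\kappa$-fat sets \cite{BGR1} and to unimodal processes \cite{BGR3}. Less is known about derivatives. In 2016 Kulczycki and Ryznar \cite[Theorem 1.1]{KR} proved that for every open $D\subset\R^d$
\begin{equation}\label{KR}
|\nabla_x p_D(t,x,y)|\le \frac{c}{\delta_D(x)\wedge r_t\wedge 1}\,p_D(t,x,y),\qquad x,y\in D,\ t\in(0,1].
\end{equation}
Here $\delta_D(x)=\dist(x,D^c)$, $r_t=1/\psi^-(1/t)$, and $\psi$ is the characteristic exponent. Their process is pure-jump and isotropic unimodal, and $\psi$ satisfies the weak scaling conditions WLSC and WUSC. Its L\'evy density $\nu$ is positive and absolutely continuous, $-\nu'(r)/r$ is nonincreasing, and $\nu(r)\le a\nu(r+1)$ for $r\ge1$.

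Our aim is to find the optimal form of \eqref{KR}, to decide when it holds, and to see what replaces it in the absence of scaling. Throughout the paper $X$ is a symmetric L\'evy process in $\R^d$ with the exponent
\begin{equation}\label{psi}
\psi(\xi)=\tfrac12\sigma^2|\xi|^2+\int_{\R^d}(1-\cos\langle\xi,z\rangle)\,\nu(z)\,dz,\qquad\sigma\ge0.
\end{equation}
We assume that $\sigma>0$ or $\int\nu=\infty$, and that for some constant $A$
\begin{equation}\label{U}
0<\nu(z)\le A\nu(w)<\infty,\qquad 0<|w|\le|z|.
\end{equation}
Isotropy is not required. We put $\nu_*(r)=\inf_{0<|z|\le r}\nu(z)$ and
$$
K(r)=\frac1{r^2}\Big(d\sigma^2+\int_{|z|\le r}|z|^2\nu(z)\,dz\Big),\qquad
\Lambda(r)=\log\Big(e+\frac{K(r)}{r^d\nu_*(r)}\Big).
$$
We fix $R\in(0,\infty]$; the setting of \cite{KR} corresponds to $R=1$. For $k\ge1$ we say that $(\mathbf L_k)$ holds if $\nu\in C^{k-1,1}_{\rm loc}(\R^d\setminus\{0\})$ and
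$$
|\partial^\beta\nu(z)|\le A\,(|z|\wedge R)^{-|\beta|}\,\nu(z)\quad\text{a.e.},\qquad 1\le|\beta|\le k.
$$
The remaining notation is defined in Section 2. Our main result reads as follows.

\begin{theorem}\label{main1}
Assume $(\mathbf L_k)$.

{\rm(i)} For any open set $D$, $t>0$ and $y\in D$ the function $p_D(t,\cdot,y)$ is positive and of class $C^k$ on $D\setminus\{y\}$. If $0<r\le\delta_D(x)\wedge|x-y|\wedge R$, then
\begin{equation}\label{maineq}
|\partial_x^\beta p_D(t,x,y)|\le c\Big(\frac{\Lambda(r)}{r}\Big)^{|\beta|}p_D(t,x,y),\qquad|\beta|\le k,
\end{equation}
where $c=c(d,A,k)$.

{\rm(ii)} If WLSC holds, then $p_D(t,\cdot,y)\in C^k(D)$ and \eqref{maineq} holds whenever $0<r\le\delta_D(x)\wedge(|x-y|\vee r_t)\wedge R$. Here $c$ depends also on the constants in WLSC.

{\rm(iii)} The factor $\Lambda$ in {\rm(i)} is sharp for every process and at every scale. Namely, for each finite $r\in(0,R]$ there are a ball $D$, $t>0$ and $x,y\in D$ such that $\delta_D(x)\wedge|x-y|\ge r$ and
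$$
r\,|\nabla_x\log p_D(t,x,y)|\ge c^{-1}\Lambda(r)-c,\qquad c=c(d,A).
$$
\end{theorem}

Under both scaling conditions $\Lambda$ is bounded on $(0,R)$. In this case the hypotheses turn out to be necessary.

\begin{theorem}\label{main2}
The following statements are equivalent.

{\rm(a)} WLSC and WUSC hold, and a version of $\nu$ satisfies $(\mathbf L_1)$ with some constant.

{\rm(b)} There is $c$ such that for all open $D$, $t>0$ and $x,y\in D$ we have $p_D(t,\cdot,y)\in C^1(D)$ and
\begin{equation}\label{opt}
|\nabla_xp_D(t,x,y)|\le c\Big[\frac1{\delta_D(x)\wedge R}+\frac1{|x-y|+r_t}\Big]p_D(t,x,y).
\end{equation}

{\rm(c)} Statement {\rm(b)} holds for $D=\R^d$.

\noindent If they hold and $p_t$ is the density of $X_t$, then, with $c=c(d,\psi,R)$,
\begin{equation}\label{ratio}
\Big|\nabla_x\log\frac{p_D(t,x,y)}{p_t(x-y)}\Big|\le\frac{c}{\delta_D(x)\wedge R},\qquad x,y\in D,\ t>0.
\end{equation}
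\end{theorem}

Unlike the factor in \eqref{KR}, the factor in \eqref{opt} stays bounded as $t\to0$ when $x\ne y$. For the processes of \cite{KR} we obtain a two-sided estimate.

\begin{corollary}\label{twosided}
Under the assumptions of \cite[Theorem 1.1]{KR}, for all open $D$, $t>0$ and $x,y\in D$,
$$
\frac{|\nabla_xp_D(t,x,y)|}{p_D(t,x,y)}+\frac1{\delta_D(x)\wedge1}\approx\frac{|x-y|}{(|x-y|+r_t)^2}+\frac1{\delta_D(x)\wedge1},
$$
with constants depending only on $d$ and $\psi$.
\end{corollary}

The weaker inequality \eqref{KR} does not even require continuity of $\nu$.

\begin{theorem}\label{main3}
Let $R=1$ and let $\nu$ be radial and radially nonincreasing. Assume one of the following conditions:

{\rm(T1)} $\log\nu(r)$ is Lipschitz on $[a,\infty)$ for some $a\ge1$;

{\rm(T2)} the function $\bar\nu=\nu\wedge\nu(1)$ satisfies $\bar\nu*\bar\nu\le c\bar\nu$.

\noindent Then $p_D(t,\cdot,y)\in C^1(D)$ and \eqref{KR} holds for all open $D$, with $c$ independent of $D$, if and only if WLSC and WUSC hold.
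\end{theorem}

Condition (T2) is satisfied if $\nu(r)\le c\nu(2r)$ for $r\ge1$. In particular, by Lemma \ref{scaling}, no further assumption on a unimodal $\nu$ is needed when the scaling is global. Example \ref{counter} shows that (T1) or (T2) cannot be weakened to $\nu(r)\le a\nu(r+1)$. We do not determine the exact condition at infinity for \eqref{KR}. Nor do we claim that Theorem \ref{main1}(ii) is optimal at each fixed $t$ when WUSC fails.

For Brownian motion, gradient estimates of $p_D$ are due to Zhang \cite{Z}. For the isotropic stable process and $D=\R^d$, \eqref{opt} follows from the work of Bogdan and Jakubowski \cite{BJ}. Upper bounds for derivatives of $p_t$ under \eqref{U} and WLSC were given by Grzywny and Szczypkowski \cite{GS}. Inequality \eqref{KR} was applied to gradient perturbations in \cite{CSXX}. In 2024 Rutkowski \cite{Ru} proved off-diagonal bounds for all derivatives of $p_D$ for the stable process in a ball. For small $t$ these are not bounds by a multiple of $p_D$. Gradients of harmonic functions were estimated in \cite{KR0} and, for operators of order greater than one with irregular $\nu$, by Grzywny, Jakubowski and \.Zurek \cite{GJZ}.

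The proof in \cite{KR} rests on a reflection argument and on sharp heat kernel bounds in balls, and neither is available here. We separate the large jumps, as in Meyer's construction \cite{M}, and localize the heat equation by a cut-off. The error is controlled by a time-integrated tail, which also bounds $p_D$ from below with no time lag. Such tails are central in the work of Kassmann and Weidner \cite{KW}; for Harnack inequalities without time lag see Liao and Weidner \cite{LW}. To lose only a logarithm we stop the small jumps at a random time built by Nummelin splitting \cite{N}. Splitting was used as a smoothing device by Bally and Caramellino \cite{BC}, among others.

Section 2 fixes the notation. Section 3 concerns the process of small jumps. The gradient estimates are proved in Section 4, and the converse statements in Section 5. Section 6 gives examples. Two standard lemmas are proved in the Appendix.

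\section{Preliminaries}

The letter $c$ denotes constants $\ge1$ that may vary from line to line, and $f\approx g$ means $c^{-1}g\le f\le cg$. We write $B_r=B(0,r)$. The norm $\|f\|_{C^m}$ is the sum of the supremum norms of the derivatives of order at most $m$. We fix a radial $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. For a process $X$ started at $0$ we put $X_t^*=\sup_{s\le t}|X_s|$.

Let $\psi^*(u)=\sup_{|\xi|\le u}\psi(\xi)$ and $\psi^-(v)=\inf\{u:\psi^*(u)\ge v\}$. Conditions WLSC and WUSC mean, respectively, that
$$
\psi^*(bu)\ge c^{-1}b^{\la}\psi^*(u),\qquad\psi^*(bu)\le c\,b^{\ua}\psi^*(u),\qquad b\ge1,\ u>1/R,
$$
for some $\la>0$ and $\ua<2$. All finite values of $R$ give the same conditions.

The Pruitt function $h(r)=K(r)+\int_{|z|>r}\nu$ is nonincreasing. The functions $r^2h(r)$ and $r^2K(r)$ are nondecreasing, and $r^d\nu_*(r)\le cK(r)$. In particular $\Lambda(\theta r)\le c(d,\theta)\Lambda(r)$ for $0<\theta\le1$. For radial, radially nonincreasing $f\ge0$ we have
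\begin{equation}\label{cos}
\int(1-\cos\langle\xi,z\rangle)f(z)\,dz\approx\int(1\wedge|\xi|^2|z|^2)f(z)\,dz,
\end{equation}
since this holds for indicators of balls centered at $0$. Hence, by \eqref{U},
\begin{equation}\label{psih}
\psi(\xi)\approx\psi^*(|\xi|)\approx h(1/|\xi|),\qquad t\,h(r_t)\approx1.
\end{equation}

\begin{lemma}\label{pruitt}
For every process with an exponent of the form \eqref{psi}, whether or not it satisfies our other assumptions,
$$
P(X_t^*\ge a)\le c\,th(a),\qquad P(X_t^*<a)\ge c^{-1}e^{-cth(a)},\qquad a,t>0,
$$
where $c=c(d)$.
\end{lemma}

For unimodal processes the next lemma is in \cite{BGR2}.

\begin{lemma}\label{scaling}
WLSC and WUSC both hold if and only if
\begin{equation}\label{S}
h(r)\le c\,r^d\nu_*(r),\qquad0<r<R.
\end{equation}
\end{lemma}

Let $\tau_D$ be the first exit time from $D$. The law of $X_t$ is absolutely continuous \cite[Theorem 27.7]{S}. We define $p_D(t,\cdot,y)$ as the density of $P^y(X_t\in\cdot\,,\tau_D>t)$, taken continuous wherever this is possible. Under WLSC $p_t$ is smooth and bounded, and we have the Hunt formula
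\begin{equation}\label{hunt}
p_D(t,x,y)=p_t(x-y)-H(x),\qquad H(x)=E^y\big[p_{t-\tau_D}(x-X_{\tau_D});\,\tau_D<t\big].
\end{equation}

We will use a weak form of $(\mathbf L_1)$. We say that $(\mathbf B)$ holds if $\nabla\nu$ is a locally finite measure on $\R^d\setminus\{0\}$ and, for $0<s\le(|z|\wedge R)/2$,
$$
\nu_*(|z|-s)\le A'\nu_*(|z|),\qquad|\nabla\nu|(B(z,s))\le A's^{d-1}\nu(z).
$$
Condition $(\mathbf L_1)$ implies $(\mathbf B)$ with $A'=A'(d,A)$. If $\nu$ is radial and nonincreasing, then the first inequality implies the second, with a larger constant. Indeed, $|\nabla\nu|$ is then the mixture of the surface measures of the spheres $\partial B_r$ with respect to $-d\nu(r)$, and each sphere meets $B(z,s)$ in a set of area at most $cs^{d-1}$.

\section{Auxiliary estimates for the process of small jumps}

In this section we assume $(\mathbf B)$ and fix $k\ge1$. By \emph{rescaling at} $\rho\le R$ we mean passing to the process $\rho^{-1}X_{t/K(\rho)}$. This replaces $\nu(z)$ by $\rho^d\nu(\rho z)/K(\rho)$, $R$ by $R/\rho$, and $\Lambda(r)$ by $\Lambda(\rho r)$. It does not change $A$, $A'$ or the scaling constants. So we assume that
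\begin{equation}\label{norm}
K(1)=1,\qquad R\ge1.
\end{equation}
All constants in this section depend only on $d$, $A$, $A'$ and $k$. Put
$$
\mu=(1-\eta)\nu+\tfrac12\nu_*(1)\eta,\qquad\nu_0=\nu-\mu,\qquad\lambda=\int\mu.
$$
The number $\lambda$ may be arbitrarily large. We have $\frac12\eta\nu\le\nu_0\le\eta\nu$ and $\mu(z)\approx\nu_*(|z|\vee1)\le c$. Iterating the first inequality in $(\mathbf B)$ gives
\begin{equation}\label{mu}
\mu(z+w)\le c(1+|w|)^c\mu(z)\quad(|w|\le R),\qquad\mu(z+w)\le ce^{c|w|}\mu(z)\quad(w\in\R^d).
\end{equation}
Moreover $|\nabla\mu|(B(z,1))\le c\mu(z)$. Under $(\mathbf L_k)$ we have $|\partial^\beta\mu|\le c\mu$ for $|\beta|\le k$.

Write $X=Y+Z$, where $Z$ is a compound Poisson process with the L\'evy density $\mu$, independent of $Y$. Let $\psi_0$, $L_0$ and $q_s$ be the exponent, the generator and the transition density of $Y$. The generator of $X$ is $Lf=L_0f-\lambda f+\mu*f$. The value $L_0f(z)$ depends only on $f$ in $B(z,1)$, and $\|L_0f\|_\infty\le c\|f\|_{C^2}$.

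The jumps of $Y$ are bounded by $1$ and $E|Y_1|^2\le1$. Hence $\sup_{s\le1}Ee^{a|Y_s|}\le c(d,a)$ for every $a$. Since $\cosh v-1\le v^2$ for $|v|\le1$, each coordinate satisfies $E\exp(\pm Y_s^{(i)})\le e^s$. Doob's inequality and Lemma \ref{pruitt} give, with $\kappa=\kappa(d)$,
\begin{equation}\label{Ystar}
P(Y_s^*\ge a)\le2d\,e^{s-a/\sqrt d},\qquad P(Y_s^*<a)\ge c^{-1}e^{-\kappa s/a^2}.
\end{equation}

\begin{lemma}\label{symbol}
We have $c^{-1}(1\wedge|\xi|^2)\le\psi_0(\xi)\le|\xi|^2$. If $|\xi|\ge1$, then $|\nabla\psi_0(\xi)|\le c\psi_0(\xi)/|\xi|$.
\end{lemma}

\begin{proof}
Let $Q=\sigma^2|\xi|^2+\int_{B_1}(1\wedge|\xi|^2|z|^2)\nu(z)\,dz$. We apply \eqref{cos} to $\nu_*(|z|)1_{B_{1/2}}(z)$ and pass from $B_{1/2}$ to $B_1$ by a dilation and the monotonicity of $\nu_*$. This gives $Q\le c\psi_0(\xi)$. The first claim now follows from \eqref{norm}.

Let $a=1/|\xi|\le1$ and $f(z)=z_i(1-\eta(z/a))\nu_0(z)$. Then
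$$
\partial_i\psi_0(\xi)=\sigma^2\xi_i+\int z_i\eta(z/a)\nu_0(z)\sin\langle\xi,z\rangle\,dz+\int f(z)\sin\langle\xi,z\rangle\,dz.
$$
The first two terms are bounded by $Q/|\xi|$. Integration by parts bounds the third by $|\nabla f|(\R^d)/|\xi|$. Let $E=\{a/2\le|z|\le1\}$. Using $(\mathbf B)$ on dyadic annuli we obtain
$$
|\nabla f|(\R^d)\le c\int_E\nu+c\int_E|z|\,|\nabla\nu|(dz)\le c\int_E\nu\le cQ.\qedhere
$$
\end{proof}

The density $q_s$ may be unbounded near $0$. Far from $0$ it is smooth, by a version of the usual proof of pseudolocality.

\begin{lemma}\label{smooth}
Let $N=2(k+d+4)$. Then $\|q_s\|_{C^{k+3}(\{|z|>N\})}\le c$ for all $s>0$.
\end{lemma}

\begin{proof}
Let $J=N/2$ and $|z_0|>N$. Put $\eta_0=1$. For $1\le j\le J$ let $\eta_j$ be a translate of a fixed smooth function with values in $[0,1]$, equal to $1$ on $B(z_0,2(J-j)+1)$ and supported in $B(z_0,2(J-j)+2)$. Write $e_\xi(z)=e^{i\langle\xi,z\rangle}$ and $\eta_j=\int\check\eta_j(\zeta)e_\zeta\,d\zeta$. Put $w_j(s,\xi)=E[(\eta_je_\xi)(Y_s)]$. We claim that
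\begin{equation}\label{wj}
|w_j(s,\xi)|\le c(1+|\xi|)^{-j},\qquad s>0.
\end{equation}
This is clear if $j=0$ or $|\xi|\le2$. Let $j\ge1$, $|\xi|>2$, and assume \eqref{wj} for $j-1$. The function
$$
L_0(\eta_je_\xi)+\psi_0(\xi)\eta_je_\xi=\int\check\eta_j(\zeta)\big(\psi_0(\xi)-\psi_0(\xi+\zeta)\big)e_{\xi+\zeta}\,d\zeta
$$
does not change when multiplied by $\eta_{j-1}$. Hence
$$
\partial_sw_j(s,\xi)+\psi_0(\xi)w_j(s,\xi)=\int\check\eta_j(\zeta)\big(\psi_0(\xi)-\psi_0(\xi+\zeta)\big)w_{j-1}(s,\xi+\zeta)\,d\zeta.
$$
By Lemma \ref{symbol}, $|\psi_0(\xi)-\psi_0(\xi+\zeta)|$ is at most $c|\zeta|\psi_0(\xi)/|\xi|$ if $|\zeta|\le|\xi|/2$, and at most $c|\zeta|^2$ otherwise. Since $\check\eta_j$ decays rapidly and $\psi_0(\xi)\ge c^{-1}$, the right-hand side is bounded by $c\psi_0(\xi)|\xi|^{-j}$. As $w_j(0,\xi)=\eta_j(0)=0$, solving the equation gives \eqref{wj}. Fourier inversion with $j=J$ yields $\|\eta_Jq_s\|_{C^{k+3}}\le c$.
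\end{proof}

Given that $Z$ has jumped, $X_s$ has a density bounded by $\|\mu\|_\infty/\lambda\le c$. Thus $p_s\le q_s+c$. Rescaling at $r/(N+1)$ we get, for the original process and finite $r\le R$,
\begin{equation}\label{pbound}
p_s(z)\le cr^{-d}\qquad\text{for all }s>0\text{ and a.e. }|z|\ge r.
\end{equation}

\begin{lemma}\label{doeblin}
There are constants $s_0>0$ and $b,\gamma\in(0,1)$ such that $q_{s_0}\ge\gamma\phi$. Here $\phi$ is the probability density proportional to $\exp(-1/(b^2-|z|^2))1_{B_b}(z)$.
\end{lemma}

\begin{proof}
If $G$ is a standard Gaussian vector, then
$$
P(|Y_s|\le N+1)\le cEe^{-|Y_s|^2/2}=cEe^{-s\psi_0(G)}.
$$
By Lemma \ref{symbol} this is at most $1/3$ for some constant $s=s_1$. By \eqref{Ystar} we then have $P(N+1<|Y_{s_1}|<c)\ge1/3$. So $q_{s_1}(z_0)\ge c^{-1}$ for some $|z_0|>N+1$. By Lemma \ref{smooth} and symmetry, $q_{s_1}\ge c^{-1}$ on $B(z_0,2b)\cup B(-z_0,2b)$ for a constant $b$. Hence $q_{2s_1}\ge c^{-1}$ on $B_b$.
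\end{proof}

\begin{lemma}\label{Phi}
For $n\ge2k$ and $|\beta|\le k$ we have $|\partial^\beta\phi^{*n}|\le c\phi^{*n}+ce^{-n/c}$ on $\R^d$.
\end{lemma}

\begin{proof}
Let $m\ge2$ and $|z|\le mb/2$. In the integral defining $\phi^{*m}(z)$ restrict the $j$-th partial sum to $B(jz/m,b/8)$. All increments then lie in $B_{3b/4}$, so $\phi^{*m}(z)\ge e^{-cm}$. Also $\phi^{*m}\le\|\phi\|_\infty$. Convolution preserves log-concavity \cite{Pre}. Therefore $-\log\phi^{*m}$ is convex and has oscillation at most $cm$ on $B_{mb/2}$, and so its gradient is bounded by $c$ on $B_{mb/4}$. For $|z|\ge mb/4$ Hoeffding's inequality gives
$$
|\nabla\phi^{*m}(z)|\le\|\nabla\phi\|_\infty\int_{B(z,b)}\phi^{*(m-1)}\le ce^{-m/c}.
$$
Thus $|\nabla\phi^{*m}|\le c\phi^{*m}+ce^{-m/c}$ everywhere.

Now write $\phi^{*n}$ as a convolution of $k$ factors $\phi^{*m}$ with $m\ge\lfloor n/k\rfloor$, and put at most one derivative on each. Apply the last inequality to one factor at a time, using $\|\nabla\phi^{*m}\|_1\le\|\nabla\phi\|_1$ for the error terms.
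\end{proof}

\begin{lemma}\label{stop}
There are constants $c_1\ge4N$ and $\theta_0\in(0,1]$ with the following property. Let $n\ge1$ and $M=c_1n$. After enlarging the filtration by variables independent of $Y$, there is a stopping time $S$ such that:

{\rm(a)} $Y_S=V+W$, where $V$ has the density $\phi^{*n}$ and is independent of $(S,W)$;

{\rm(b)} $S$ has a density bounded by $ce^{\theta(cn-s)}$ for every $\theta\in[0,\theta_0]$;

{\rm(c)} the density $g_s$ of $P(Y_s\in\cdot\,,S>s)$ and $\tilde g_s=(1-\eta(\cdot/M))g_s$ satisfy
$$
\int_{|z|\ge M/4}g_s+\|\tilde g_s\|_{C^{k+2}}\le ce^{-(n+s)/c},\qquad s>0.
$$
\end{lemma}

\begin{proof}
Let $U,U_1,U_2,\dots$ be independent, uniform on $(0,1)$ and independent of $Y$. Put $\Delta_j=Y_{U+js_0}-Y_{U+(j-1)s_0}$. Call $j$ marked if $U_jq_{s_0}(\Delta_j)<\gamma\phi(\Delta_j)$. By Lemma \ref{doeblin} indices are marked independently with probability $\gamma$, and independently of $U$. Let $j_n$ be the $n$-th marked index and $S=U+s_0j_n$. Given $U$, $Y_U$ and the marks, the $\Delta_j$ are independent and the marked ones have the density $\phi$. This gives (a), with $V$ the sum of the first $n$ marked increments.

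Since $j_n$ is a sum of $n$ independent geometric variables, $Ee^{\theta S}\le e^{c\theta n}$ for $0\le\theta\le\theta_0$, if $\theta_0$ is small. So $P(S>s)\le e^{\theta(cn-s)}$. The density of $S$ equals $P(s-1<s_0j_n<s)\le P(S>s-1)$, and (b) follows.

By \eqref{Ystar},
\begin{align*}
\int_{|z|\ge M/4}g_s&\le P(S>s)^{1-\theta_0/4}\,P(|Y_s|\ge M/4)^{\theta_0/4}\\
&\le c\exp\Big(cn-\frac{\theta_0s}2-\frac{\theta_0M}{16\sqrt d}\Big).
\end{align*}
For large $c_1$ this is at most $ce^{-n-\theta_0s/2}$. By (a) and the strong Markov property, $q_s-g_s$ is the convolution of $\phi^{*n}$ with a subprobability measure. Hence Lemma \ref{smooth} gives $\|g_s\|_{C^{k+3}(\{|z|>N\})}\le c$. To obtain (c), we apply on the balls $B=B(z,1)$, $|z|\ge M/2$, the interpolation inequality
$$
\|f\|_{C^{k+2}(B)}\le c\|f\|_{L^1(B)}^{\vartheta}\|f\|_{C^{k+3}(B)}^{1-\vartheta},\qquad\vartheta=\frac1{k+3+d}.\qedhere
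$$
\end{proof}

\section{Gradient estimates}

In the next two lemmas we keep the assumptions and the notation of Section 3. We suppose that $M\ge4N$, $6M\le R$, $B_{6M}\subset D$, $y\in D$ and $t>0$. We write $u_s$ both for the measure $P^y(X_s\in\cdot\,,\tau_D>s)$ and for its density. Put
$$
F_s=\mu*u_s,\qquad\theta=\kappa/M^2,\qquad T=\int_0^te^{-(\lambda+\theta)s}F_{t-s}(0)\,ds.
$$
Note that $T>0$, because $\mu>0$. By \eqref{mu}, for $w\in B_{6M}$,
\begin{equation}\label{F}
M^{-c}F_s(0)\le F_s(w)\le M^cF_s(0),\qquad u_s(B_{6M})\le M^cF_s(0)/\nu_*(1).
\end{equation}

\begin{lemma}\label{lower}
We have $u_t\ge M^{-c}T$ a.e. on $B_1$.
\end{lemma}

\begin{proof}
Let $Q_s$ be the semigroup of $Y$ killed on leaving $D$, and let $E\subset B_1$ be a Borel set. We decompose according to the time $t-s$ of the last jump of $Z$ before $t$ and use the symmetry of $Q_s$:
$$
u_t(E)\ge\int_0^te^{-\lambda s}\int_DF_{t-s}\,Q_s1_E\,dw\,ds=\int_E\int_0^te^{-\lambda s}Q_sF_{t-s}(x)\,ds\,dx.
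$$
For $x\in B_1$ we have $Q_sF_{t-s}(x)\ge P(Y_s^*<M)\inf_{B_{2M}}F_{t-s}$. Now use \eqref{Ystar} and \eqref{F}.
\end{proof}

Let $\chi=\eta(\cdot/(4M))$, so that $\chi=1$ on $B_{2M}$ and $\chi=0$ outside $B_{4M}$.

\begin{lemma}\label{repr}
Suppose that either

{\rm(1)} $|y|\ge6M$, and $M$, $S$, $W$, $g_s$ are as in Lemma \ref{stop}, or

{\rm(2)} $q_t$ is continuous, $S=\infty$ and $g_s=q_s$.

\noindent Put $\tilde g_s^x(z)=(1-\eta((z-x)/M))g_s(z-x)$. Then for a.e. $x\in B_1$
$$
u_t(x)=e^{-\lambda t}\chi(y)q_t(y-x)+\I(x)+\II(x)+\III(x),
$$
where
\begin{align*}
\I(x)&=\int_0^te^{-\lambda s}\int(\chi F_{t-s})(x+w)\,g_s(w)\,dw\,ds,\\
\II(x)&=E\Big[e^{-\lambda S}\int\phi^{*n}(z-x-W)\chi(z)\,u_{t-S}(dz);\ S<t\Big],\\
\III(x)&=\int_0^te^{-\lambda s}\int\big(L_0(\chi\tilde g^x_s)-\chi L_0\tilde g_s^x\big)(z)\,u_{t-s}(dz)\,ds.
\end{align*}
The first term is zero in case {\rm(1)}, and $\II=0$ in case {\rm(2)}. Moreover $\III\in C^k(B_1)$ and
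\begin{equation}\label{III}
|\partial^\beta\III|\le c\int_0^te^{-\lambda s}\,\|\tilde g^0_s\|_{C^{k+2}}\,u_{t-s}(B_{6M})\,ds,\qquad|\beta|\le k.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(B_1)$ be an even mollifier and $v(s,\cdot)=\varphi*u_s$. For $w\in B_{4M}$ the function $\varphi(w-\cdot)$ is supported in $D$. Dynkin's formula for $X$ at $s\wedge\tau_D$ therefore gives $v(s,w)=\varphi(w-y)+\int_0^sLv(s',w)\,ds'$. Thus $s\mapsto\chi v(s,\cdot)$ is Lipschitz in the $C^2$ norm, and
$$
(\partial_s-L_0+\lambda)(\chi v)=\chi\,(\mu*v)+G,\qquad G=\chi L_0v-L_0(\chi v).
$$
We apply Dynkin's formula to $e^{-\lambda s}(\chi v)(t-s,x+Y_s)$ at the time $S\wedge t$. For $x\in B_1$ we get
\begin{align*}
v(t,x)={}&e^{-\lambda t}E[(\chi v)(0,x+Y_t);S\ge t]+E[e^{-\lambda S}(\chi v)(t-S,x+Y_S);S<t]\\
&+\int_0^te^{-\lambda s}\int\big(\chi\,(\mu*v)+G\big)(t-s,w)\,g_s(w-x)\,dw\,ds.
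\end{align*}
In case (1) the first term vanishes. In the second term we use Lemma \ref{stop}(a). The function $G$ vanishes on $B_{2M-1}$, and $g_s(w-x)=\tilde g^x_s(w)$ outside this ball. So by the symmetry of $L_0$,
$$
\int G(w)g_s(w-x)\,dw=\int G\,\tilde g_s^x=\int v\,\big(L_0(\chi\tilde g^x_s)-\chi L_0\tilde g_s^x\big).
$$
The norms $\|\tilde g_s^x\|_{C^{k+2}}$ are bounded, by Lemma \ref{stop}(c) or Lemma \ref{smooth}. Letting $\varphi$ tend to the Dirac measure we obtain the formula by bounded convergence. The kernel in $\III$ is supported in $B_{4M+1}$, and \eqref{III} follows from $\|L_0f\|_\infty\le c\|f\|_{C^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}{\rm(i)}]
We may assume that $x=0$. Put $\Lambda=\Lambda(r)$, $n=\lceil c_2\Lambda\rceil$ and $M=c_1n$. The large constant $c_2$ is chosen below, and until then the constants $c$ do not depend on it. We rescale at $\rho=r/(6M)$. Then $B_{6M}\subset D$, $|y|\ge6M$ and $6M\le R$, so we are in case (1) of Lemma \ref{repr}. Since $(6M)^2K(6M)\ge K(1)=1$, the definition of $\Lambda$ gives $\nu_*(1)\ge\nu_*(6M)\ge(6M)^{-d-2}e^{-\Lambda}$. By \eqref{F},
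\begin{equation}\label{mass}
u_s(B_{6M})\le M^ce^\Lambda F_s(0).
\end{equation}

Let $|\beta|\le k$. Since $|\partial^\beta\mu|\le c\mu$, we have a.e.
$$
|\partial^\beta(\chi F_s)|\le c\chi F_s+cF_s1_{B_{4M}\setminus B_{2M}}.
$$
The convolution of a bounded function with an integrable one is continuous, so $\I\in C^k(B_1)$. By \eqref{F} and Lemma \ref{stop}(c), on $B_1$
$$
|\partial^\beta\I|\le c\,\I+M^c\int_0^te^{-\lambda s}e^{-(n+s)/c}F_{t-s}(0)\,ds.
$$
If $c_2$ is large, then $n\ge2k$, $\theta n\le1$, and $\theta=\kappa/M^2$ is smaller than $\theta_0$ and than the decay rate in Lemma \ref{stop}(c). By Lemmas \ref{Phi} and \ref{stop}(b), $\II\in C^k(B_1)$ and
$$
|\partial^\beta\II|\le c\,\II+ce^{-n/c}\int_0^te^{-(\lambda+\theta)s}u_{t-s}(B_{6M})\,ds.
$$
Combining these bounds with \eqref{III}, Lemma \ref{stop}(c) and \eqref{mass}, we obtain
$$
|\partial^\beta(\I+\II)|\le c(\I+\II)+\mathcal E,\qquad|\partial^\beta\III|\le\mathcal E,\qquad\mathcal E=M^ce^{\Lambda-n/c}\,T.
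$$
In particular $u_t$ has a version in $C^k(B_1)$. By Lemma \ref{lower} it is positive and $\mathcal E\le(c_1n)^ce^{\Lambda-n/c}u_t$. Since $\Lambda\ge1$, we can fix $c_2=c_2(d,A,k)$ so large that $\mathcal E\le u_t$. Then $\I+\II=u_t-\III\le2u_t$, and so $|\partial^\beta u_t|\le cu_t$ on $B_1$. As $\rho\approx r/\Lambda$, this is \eqref{maineq} in the original variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}{\rm(ii)}]
In view of (i) it suffices to consider $x_0\in D$ and $r\le\delta_D(x_0)\wedge r_t\wedge R$. Let $\ell=\eps r$ and $t_0=1/h(\ell)$. By WLSC and \eqref{psih}, $t_0<t$ if $\eps$ is small. Moreover $t_0\psi(\xi)\le c$ for $\ell|\xi|\le1$, and $t_0\psi(\xi)\ge c^{-1}(\ell|\xi|)^{\la}$ otherwise. Fourier inversion gives, with constants independent of $\eps$,
$$
|\partial^\beta p_{t_0}|\le c\ell^{-d-|\beta|},\qquad p_{t_0}\ge c_3^{-1}\ell^{-d}\ \text{ on }B_{\ell/c_3}.
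$$
Let $z\in D$, and let $H$ be given by \eqref{hunt} with $(t_0,z)$ in place of $(t,y)$. By \eqref{pbound} and by (i) for $\R^d$, the function $H$ is of class $C^k$ on $B(x_0,r/2)$, and there
$$
H\le cr^{-d},\qquad|\partial^\beta H|\le c(\Lambda(r)/r)^{|\beta|}H.
$$
Fix $\eps$ so small that $H\le\ell^{-d}/(2c_3)$, and let $x\in B(x_0,r/2)$. If $|x-z|<\ell/c_3$, then $p_D(t_0,x,z)\ge\ell^{-d}/(2c_3)$, and \eqref{hunt} gives \eqref{maineq} for $p_D(t_0,x,z)$. If $|x-z|\ge\ell/c_3$, the same bound follows from (i). Since $p_D(t_0,\cdot,\cdot)$ is bounded, we may differentiate under the integral in
\begin{equation}\label{CK}
p_D(t,x,y)=\int_Dp_D(t_0,x,z)\,p_D(t-t_0,z,y)\,dz,
\end{equation}
and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, sufficiency of {\rm(a)}]
By Lemma \ref{scaling}, $\Lambda$ is bounded on $(0,R)$. So (b) follows from Theorem \ref{main1}(ii), and (c) is a special case of (b).

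We prove \eqref{ratio}. We may assume that $r=\delta_D(x)\wedge R<\infty$. Put $\ell=|x-y|+r_t$ and let $\eps<1/2$ be a small constant. If $\ell\ge\eps r$, we apply \eqref{opt} to $D$ and to $\R^d$.

Suppose that $\ell<\eps r$. By (c), the function $H$ in \eqref{hunt} satisfies $|\nabla H|\le cH/r$ on $B(x,r/2)$. Hence $H(x)$ is comparable with its mean over this ball, and by Lemma \ref{pruitt}
$$
H(x)\le cr^{-d}P^y(\tau_D\le t)\le cr^{-d}th(r).
$$
Write $X$ as an independent sum of a process $X'$ and a compound Poisson process with the L\'evy density $\nu_*(2\ell)1_{B_{2\ell}}$. The rate of the latter is at most $ch(\ell)\le c/t$. Consider the event that it jumps exactly once before time $t$. By Lemma \ref{pruitt} and \eqref{S},
$$
p_t(x-y)\ge c^{-1}t\nu_*(2\ell)P(|X_t'|<\ell)\ge c^{-1}\ell^{-d}th(\ell).
$$
So $f=H/p_t(\cdot-y)$ satisfies $f(x)\le c\ell/r$, which is at most $1/2$ if $\eps$ is small. Therefore
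$$
|\nabla\log(1-f)(x)|\le2|\nabla f(x)|\le cf(x)\Big(\frac1r+\frac1\ell\Big)\le\frac cr.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{twosided}]
Let $s=(r\wedge1)/2$. Since $-\nu'(r)/r$ is nonincreasing, $s|\nu'(r)|\le2\int_{r-s}^r|\nu'|\le2\nu(r-s)$. By \eqref{S} and the assumption at infinity, $\nu(r-s)\le c\nu(r)$. Thus $(\mathbf L_1)$ holds with $R=1$, and so does \eqref{ratio}. By \cite[Lemmas 3.6 and 3.9]{KR},
$$
|\nabla\log p_t(z)|\approx|z|/(|z|+r_t)^2,\qquad t\le1,\ |z|\le1.
$$
For other $(t,z)$ both sides are bounded, by \eqref{opt}. The corollary now follows from \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}, sufficiency of scaling]
In this proof constants depend on $d$ and $\psi$. Each of (T1), (T2) gives $\nu(r)\le c\nu(r+1)$ for $r\ge1$. For (T2) this is seen by taking $|z|=r+1$ and restricting the convolution at $z$ to the ball $B(\frac{3z}{2|z|},\frac12)$. Together with \eqref{S} this yields $(\mathbf B)$.

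Let $k=1$, $0\in D$, $r=\delta_D(0)\wedge r_t\wedge1$ and $\rho=r/(6M)$. By \eqref{S} we have $K(\rho)\approx h(\rho)$. So by WLSC we can fix a constant $M\ge4N$ such that $tK(\rho)>1$. We rescale at $\rho$. Now $t>1$, $\nu_*(1)\approx1$ and $\lambda\le ch(1)\le c$. By \eqref{CK} it suffices to prove that $|\nabla u_1|\le cu_1$ on $B_1$, uniformly in $y\in D$. Put $\bar F=\int_0^1F_s\,ds$. By Lemma \ref{lower} it is enough to show that
\begin{equation}\label{goal}
u_1\in C^1(B_1),\qquad|\nabla u_1|\le c\bar F(0)\ \text{ on }B_1.
\end{equation}

Step 1. We show that $u_v\le c\bar F$ a.e. for $v\in[1/2,1]$. We have $\psi_0(\xi)\ge\psi(\xi)-2\lambda\ge c^{-1}|\xi|^{\la}-c$. Hence $\|q_s\|_{C^1}\le c$ for $s\ge1/8$. Also $q_s(z)\le2\|q_{s/2}\|_\infty P(|Y_{s/2}|\ge|z|/2)$. The exponential moments of $Y$ and \eqref{mu} now give
$$
q_s\le c\mu\quad(1/4\le s\le1),\qquad q_s*\mu\le c\mu\quad(0<s\le1).
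$$
Let $v'\in(1/4,1/2)$. Decompose according to the last jump of $Z$ in $(v-v',v]$, if there is one, and ignore the killing afterwards. We obtain
$$
u_v\le q_{v'}*u_{v-v'}+\int_0^{v'}q_s*F_{v-s}\,ds\le cF_{v-v'}+c\bar F.
$$
It remains to average over $v'$.

Step 2. We find a measure $\omega$ such that
\begin{equation}\label{omega}
|\nabla\mu|\le c\mu\,dz+\omega,\qquad\omega*\mu\le c\mu.
\end{equation}
Recall that now $R=1/\rho$. Under (T1) let $\omega$ be the restriction of $|\nabla\mu|$ to $\overline{B_{aR}}$, and let $E=B_{2aR}$. Under (T2) let $\omega=|\nabla\mu|$, $E=\R^d$ and $a=1$. The first inequality in \eqref{omega} is clear. Since $|\nabla\mu|(B(w,1))\le c\mu(w)$, averaging over unit balls and \eqref{mu} give
$$
\omega*\mu(z)\le c\int_E\mu(w)\mu(z-w)\,dw.
$$
Suppose that $|w|\wedge|z-w|\le2aR$. Then $|w|\vee|z-w|\ge(|z|/2)\vee(|z|-2aR)$. By $(\mathbf B)$, one of the two factors is at most $c\mu(z)$. So these $w$ contribute at most $c\lambda\mu(z)$. Other $w$ occur only under (T2). By that condition they contribute at most $c\mu(z)/K(\rho)$, where $K$ refers to the original process and thus $K(\rho)\ge c^{-1}$. This proves \eqref{omega}.

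Step 3. Since $\bar F=\mu*\int_0^1u_s\,ds$, Steps 1 and 2 give a.e.
\begin{equation}\label{gradF}
|\nabla F_v|\le cF_v+c\,\omega*\bar F\le c(F_v+\bar F),\qquad v\in[1/2,1].
\end{equation}
We use case (2) of Lemma \ref{repr} with $t=1$. In $\I$ we differentiate $q_s$ if $s\ge1/2$. If $s<1/2$ we differentiate $\chi F_{1-s}$ and use \eqref{gradF}. By \eqref{F} we get $\I\in C^1(B_1)$ and $|\nabla\I|\le c\bar F(0)$. The same bound for $\III$ follows from \eqref{III}, Lemma \ref{smooth} and \eqref{F}. Finally, the first term has a bounded gradient and vanishes unless $y\in B_{4M}$. For such $y$ Lemma \ref{pruitt} gives $u_s(B_{6M})\ge c^{-1}$ for $s\le1$, and then $\bar F(0)\ge c^{-1}$ by \eqref{F}. This proves \eqref{goal}.
\end{proof}

\section{Sharpness and necessity of the assumptions}

\begin{proof}[Proof of Theorem \ref{main1}{\rm(iii)}]
After rescaling at $r$ we have $r=1$ and \eqref{norm}. We may assume that $\Lambda=\Lambda(1)$ exceeds a large constant depending on $d$ and $A$. Then $\nu_*(1)\le2e^{-\Lambda}$. Let $m\le\Lambda$ be a positive integer and $a>1$. By $(\mathbf B)$, the jumps of length in $(1/m,2a+4]$ occur at a rate
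$$
\omega\le ca^dm^ce^{-\Lambda}.
$$
Let $X'$ be $X$ without its jumps longer than $1/m$. Then $1/2\le E|X_1'|^2\le1$, and the process $mX'_{s/m^2}$ has jumps bounded by $1$. At $s=1$ one of its coordinates has variance in $[1/(2d),1]$ and fourth moment at most $4$. Let $j=\lceil2\sqrt d\,\rceil$. By symmetry and the Paley--Zygmund inequality, this coordinate exceeds $1/j$ with probability at least $1/c(d)$. Put $t=j/m$. Considering $jm$ consecutive increments we get
$$
P(|X_t'|>1)\ge e^{-c_4m},\qquad c_4=c_4(d)\ge1.
$$
The first bound in \eqref{Ystar} applies to $mX'_{s/m^2}$. So we can fix $a=a(d)$ such that
$$
P\Big(\sup_{s\le t}|X'_s|\ge a\Big)\le2d\,e^{jm-am/\sqrt d}\le\tfrac12e^{-2c_4m}.
$$
Now take $m=\lfloor\Lambda/(3c_4)\rfloor$. Then $\omega t\le e^{-2c_4m}$, since $\Lambda$ is large.

Let $D=B_{a+2}$, $y=0$ and $u=p_D(t,\cdot,0)$. Every jump longer than $2a+4$ takes the process out of $D$. Let $\pi_0$ be the probability that no such jump occurs before $t$. By independence,
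$$
\int_{1<|x|<a}u\ge\tfrac12\pi_0\,e^{-\omega t}e^{-c_4m},\qquad\int_{a<|x|<a+1}u\le\pi_0\,(e^{-2c_4m}+\omega t).
$$
The ratio of these integrals is thus at least $c^{-1}e^{c_4m}$. Let $G$ be the maximum of $|\nabla\log u|$ on $\{1\le|x|\le a+1\}$. Comparing the values of $u$ along rays shows that the ratio is at most $ce^{aG}$. Hence $G\ge c^{-1}\Lambda-c$.
\end{proof}

\begin{lemma}\label{nec}
Suppose that $p_t\in C^1(\R^d)$ and $|\nabla p_t|\le c_5\,p_t/(r_t\wedge R)$ for all $t>0$, or, if $R<\infty$, for all small $t$. Then WLSC and WUSC hold.
\end{lemma}

\begin{proof}
Let $r<R$, with $r$ small if $R<\infty$, and put $t=1/\psi^*(1/r)$. Then $r_t\ge r$ and $th(r)\approx1$. By Lemma \ref{pruitt}, $P(X_t\in B_r)\ge c^{-1}$. For $a>0$ and $B=B(are_1,r)$ the gradient bound gives
$$
P(X_t\in B)\ge c^{-1}e^{-c_5a}.
$$
Let $m=c_5+1$ and let $X'$ be $X$ without its jumps longer than $r/m$. Then $E\exp(m\langle X'_t,e_1\rangle/r)\le e^{tK(r/m)}\le c$, so $P(X_t'\in B)\le ce^{-ma}$. The L\'evy density of the removed jumps is at most $A\nu_*(r/m)$. Hence
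$$
P(X_t\in B)\le ce^{-ma}+At\nu_*(r/m)|B|.
$$
Taking for $a$ a large constant we get $r^d\nu_*(r/m)\ge c^{-1}h(r)\ge c^{-1}m^{-2}h(r/m)$. This is \eqref{S} at $r/m$. If $R<\infty$, the remaining radii are bounded away from $0$, and for them \eqref{S} holds because $\nu_*(R)>0$. Now apply Lemma \ref{scaling}.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{main2} and \ref{main3}]
In both theorems the scaling conditions are necessary by Lemma \ref{nec}. It remains to derive $(\mathbf L_1)$ from (c). By (c), $|\nabla\log(p_t/t)(z)|\le c/(|z|\wedge R)$. As $t\to0$, $p_t/t\to\nu$ vaguely on $\R^d\setminus\{0\}$ \cite[Corollary 8.9]{S}. Since $\nu>0$, the functions $\log(p_t/t)$ are locally bounded there, uniformly in small $t$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly. The limit is a version of $\log\nu$ and satisfies the same Lipschitz bound.
\end{proof}

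\section{Examples}

In the first three examples $R=\infty$, $\alpha\in(0,2)$, $D$ is any open set, $t>0$, and $\beta$ is any multi-index.

\begin{example}
Let $\sigma=0$ and $\nu(z)=f(z/|z|)|z|^{-d-\alpha}$, where $f$ is even, positive and smooth. This includes the isotropic stable process. By Theorem \ref{main1}(ii),
$$
|\partial^\beta_xp_D(t,x,y)|\le c\,\big[\delta_D(x)\wedge(|x-y|+t^{1/\alpha})\big]^{-|\beta|}\,p_D(t,x,y).
$$
\end{example}

\begin{example}
Let $\sigma=0$ and $\nu(z)=|z|^{-d}(1+|z|)^{-\alpha}$. Then $\psi(\xi)\approx\log(1+|\xi|^\alpha)$, so WLSC fails. By Lemma \ref{nec}, \eqref{KR} is false. However $\Lambda$ is bounded, and for $x\ne y$
$$
|\partial^\beta_xp_D(t,x,y)|\le c\,\big[\delta_D(x)\wedge|x-y|\big]^{-|\beta|}\,p_D(t,x,y).
$$
\end{example}

\begin{example}
Let $\psi(\xi)=|\xi|^2+|\xi|^\alpha$. Now WUSC fails, so \eqref{KR} is again false. We have $\Lambda(r)\approx\log(e+1/r)$. With $r=\delta_D(x)\wedge(|x-y|+t^{1/2}+t^{1/\alpha})$ we get
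$$
|\partial^\beta_xp_D(t,x,y)|\le c\Big(\frac{\log(e+1/r)}r\Big)^{|\beta|}p_D(t,x,y).
$$
By Theorem \ref{main1}(iii), for $|\beta|=1$ the logarithm cannot be replaced by a function of smaller order. The effect also occurs for pure-jump processes: if $\sigma=0$ and $\nu(z)=|z|^{-d-2}\log^{-2}(e+1/|z|)$, then $\Lambda(r)\approx\log\log(1/r)$ for small $r$.
\end{example}

\begin{example}\label{counter}
Let $d=1$, $\sigma=0$ and $R=1$. Put $\nu(z)=z^{-2}$ for $|z|\le4$, and $\nu(z)=\nu_j:=je^{-j}$ for $j-1<|z|\le j$, $j\ge5$. This process is unimodal, satisfies WLSC and WUSC, and $\nu(r)\le c\nu(r+1)$ for $r\ge1$. We show that \eqref{KR} does not hold with a constant independent of $D$.

Let $B=(-1/4,1/4)$, $0<\eps<1/4$, $y=2n+1/2$ for a large integer $n$, and
$$
D=B\cup(n-\eps,n+\eps)\cup(y+B).
$$
On each of these intervals the killed semigroup of $X$ is that of the Cauchy process with the L\'evy density $z^{-2}$, multiplied by $e^{\vartheta s}$ for a fixed $\vartheta\in\R$. Denote by $P^B_s$ the killed semigroup on $B$, and put $a(s)=P^0(\tau_B>s)$.

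Jumps between the components occur at a rate $O(\nu_n)$. Consider the paths from $y$ that are in $B$ at time $1$. Those with one such jump have probability $O(\nu_{2n+1})=o(\nu_n^2)$. Those with at least three have probability $O(\nu_n^3)$. Paths with exactly two pass through the middle interval. Their first jump has the intensity $\nu_{n+1}$. The second one, from $n+z$ to $w\in B$, has the intensity $\nu_n$ if $w\ge z$ and $\nu_{n+1}$ otherwise. Let $f=1_{[0,\infty)}+e^{-1}1_{(-\infty,0)}$. It follows that, as $n\to\infty$, $p_D(1,\cdot,y)/(\nu_n\nu_{n+1})$ converges in $L^1(B)$ to
$$
\int_0^1\int_{-\eps}^\eps P^z(\tau_{(-\eps,\eps)}>v)\int_0^{1-v}a(1-v-s)\,P_s^B[f(\cdot-z)]\,ds\,dz\,dv.
$$
By the scaling of the Cauchy process, the measure $P^z(\tau_{(-\eps,\eps)}>v)\,dz\,dv$, normalized to mass one, concentrates at $(0,0)$ as $\eps\to0$. So the normalized limits converge pointwise to
$$
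U=\int_0^1a(1-s)P_s^Bf\,ds.
$$

If \eqref{KR} held, then $p_D(1,x,y)\le e^{cx}p_D(1,-x,y)$ for $0<x<1/8$, with $c$ independent of $n$ and $\eps$. Hence $U(x)-U(-x)\le cx$ for a.e. such $x$. On the other hand,
$$
U(x)-U(-x)=(1-e^{-1})\int_0^1a(1-s)\,P^B_s\sgn(x)\,ds.
$$
The integrand is nonnegative, because $p_B(s,x,w)\ge p_B(s,x,-w)$ for $x,w>0$ \cite[Section 4]{KR0}. For the Cauchy process and $x<s<1$ we have
$$
E^x[\sgn X_s;\tau_B>s]\ge P^0(|X_s|<x)-P^x(\tau_B\le s)\ge\frac{x}{cs}-cs.
$$
Integrating over $x<s<\sqrt x$ gives $U(x)-U(-x)\ge c^{-1}x\log(1/x)-cx$, a contradiction.
\end{example}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{pruitt}]
The first inequality is due to Pruitt \cite{Pru}. For the second, let $f=\eta(4\,\cdot/a)$ and let $P_t^B$ be the semigroup killed outside $B=B_{a/3}$. Since $\psi(\xi)\le2(1+a^2|\xi|^2)h(a)$, the Dirichlet energy of $f$ is at most $ch(a)\|f\|_2^2$. By the spectral theorem and Jensen's inequality,
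$$
e^{-cth(a)}\|f\|_2^2\le\langle f,P_t^Bf\rangle\le\|f\|_1\,P(X_t^*<a).
$$
It remains to note that $\|f\|_1\le c\|f\|_2^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{scaling}]
By \eqref{psih} the scaling conditions can be expressed in terms of $h$. If $R<\infty$, it suffices to verify each condition for small radii.

We have $rh'(r)=-2K(r)$ and $r(r^2h(r))'=2r^2(h(r)-K(r))$. Assume \eqref{S}. Then $K(r)\ge c^{-1}h(r)$, and for $r<R/2$
$$
h(r)-K(r)\ge c^{-1}r^d\nu_*(2r)\ge c^{-1}h(r).
$$
Integrating the logarithmic derivatives of $h$ and $r^2h$ gives WLSC and WUSC.

Conversely, let $r<\eps R$. Splitting the integral defining $h(r)$ at $|z|=\eps r$ and $|z|=r/\eps$, we get
$$
h(r)\le\eps^2h(\eps r)+h(r/\eps)+c(r/\eps)^d\nu_*(\eps r).
$$
By WUSC and WLSC we can fix $\eps$ so small that each of the first two terms is at most $h(r)/4$. Since $h(\eps r)\le\eps^{-2}h(r)$, this gives \eqref{S} at $\eps r$.
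\end{proof}

\end{document}
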